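\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ksthm}{The Keisler--Shelah Theorem}
\newtheorem*{frthm}{Frayne's Theorem}
\newtheorem*{nrthm}{The Ne\v{s}et\v{r}il--R\"{o}dl Theorem}
\newtheorem*{hlthm}{The Halpern--L\"{a}uchli Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\ACC}{\mathbf{ACC}}
\newcommand{\BPI}{\mathbf{BPI}}
\newcommand{\SVC}{\mathbf{SVC}}
\newcommand{\KS}{\mathbf{KS}}
\newcommand{\FT}{\mathbf{FT}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Los}{\L o\'{s}}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fY}{\mathfrak{Y}}
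\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}

\newcommand{\Th}{\operatorname{Th}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The Keisler--Shelah Theorem and the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The theory of ultrapowers rests on the Boolean Prime Ideal Theorem ($\BPI$) and on \Los's Theorem. Howard, Proc.\ AMS 49 (1975) showed that their conjunction is the Axiom of Choice ($\AC$). We prove that the Keisler--Shelah Theorem on isomorphic ultrapowers nevertheless does not imply $\AC$. It is consistent with $\ZF$ and the existence of an infinite Dedekind-finite set of reals, even if arbitrary languages are allowed and the ultrapowers are required to satisfy \Los's Theorem. On the other hand, under Blass's axiom of Small Violations of Choice its restriction to finite languages is already equivalent to $\AC$. Hence the Keisler--Shelah Theorem lies strictly between $\BPI$ and $\AC$. So does Frayne's Theorem.
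\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The method of ultrapowers calls on the Axiom of Choice ($\AC$) twice: first to obtain ultrafilters, for which the Boolean Prime Ideal Theorem ($\BPI$) is enough, and then to pick witnesses in the proof of \Los's Theorem. Neither use amounts to $\AC$ by itself. $\BPI$ holds in the basic Cohen model (Halpern and L\'{e}vy~\cite{HLe}), and \Los's Theorem is trivially true in the model of Blass~\cite{B1}, where all ultrafilters are principal. But Howard~\cite{Ho} proved that the two together imply $\AC$. Indeed, if a family $\la X_i \mid i \in I\ra$ of nonempty sets has no choice function, then the subsets of $I$ on which it does have one form a proper ideal, and \Los's Theorem fails for every ultrafilter disjoint from this ideal.

Howard's result has been refined in several directions. Tachtsis~\cite{T} derived the Axiom of Countable Choice ($\ACC$) from \Los's Theorem and the existence of a nonprincipal ultrafilter over $\om$. Usuba~\cite{U1,U2} showed that many apparent weakenings of \Los's Theorem are equivalent to it, and that its version for generic ultrapowers is equivalent to $\AC$.\footnote{Usuba~\cite{U1} also showed that $\BPI$ cannot be replaced in Howard's theorem by the existence of a nonprincipal ultrafilter over every infinite set.}

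These results concern assertions about \emph{all} ultrafilters. The classical characterizations of elementary equivalence, due to Keisler~\cite{K1} and Shelah~\cite{Sh} and to Frayne (see~\cite{FMS}), assert only that \emph{some} ultrafilter does a certain job.

\begin{ksthm}
Any two elementarily equivalent structures have isomorphic ultrapowers.
\end{ksthm}

\begin{frthm}
If $\fA$ and $\fB$ are elementarily equivalent, then $\fB$ has an elementary embedding into an ultrapower of $\fA$.
\end{frthm}

The usual proofs of both theorems invoke $\BPI$ as well as \Los's Theorem, and thus all of $\AC$. As far as we know, it has been left undecided both whether these theorems imply $\AC$ and whether they follow from $\BPI$. We answer both questions in the negative, assuming only the consistency of $\ZF$. The main result is that the Keisler--Shelah Theorem does not even imply $\ACC$. We also prove that it does imply $\AC$ in every symmetric extension of a model of $\ZFC$ by set forcing, which explains why our model is obtained by class forcing.

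The construction combines two old ideas. Kochen~\cite{Ko} and Keisler~\cite{K2} showed that isomorphism is much easier to achieve for \emph{limits} of ultrapowers than for ultrapowers. Spector~\cite{Sp2} repaired \Los's Theorem in the absence of $\AC$ by adjoining the missing choice functions generically; see also Hrbacek and Katz~\cite{HK}. His extended ultrapowers are external to the model of $\ZF$ under study. We adjoin a new index set together with the functions, and do it so symmetrically that the index set carries essentially no other functions into sets of small rank. Limit ultrapowers then become ordinary ultrapowers \emph{inside} the model. This has to be repeated through all the ordinals, in such a way that $\BPI$ holds at the end.

The principles and the main theorems are stated in Section~\ref{principles}. Section~\ref{svc} deals with Small Violations of Choice. Section~\ref{complete} reduces the Keisler--Shelah Theorem to $\BPI$ and the existence of certain graphs. The finite combinatorics needed for $\BPI$ is prepared in Section~\ref{frames}, and the model is constructed in Section~\ref{consistency}.

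\section{Principles \textbf{KS} and \textbf{FT}}\label{principles}

In Sections~\ref{principles}--\ref{complete} we work in $\ZF$. A language is an arbitrary set of symbols, not necessarily well-orderable. Structures $\fA,\fB$ have nonempty universes $A,B$. For an ultrafilter $U$ over $I$, the ultrapower $\fA^I/U$ is formed in the usual way from all functions $g: I \to A$, and $[g]$ is the class of $g$. No choice is needed to see that the diagonal map embeds $\fA$ into $\fA^I/U$, but this embedding need not be elementary.

\begin{defn}
An ultrafilter $U$ over $I$ is a \emph{\Los\ ultrafilter for} a nonempty set $X$ if for every $f : I \to \cP(X)\setminus\{\emptyset\}$ there is $g: I \to X$ such that $\{i \in I \mid g(i) \in f(i)\} \in U$.
\end{defn}

This is a local form of a condition studied by Spector~\cite{Sp1} and Usuba~\cite{U1}. It passes from $X$ to every surjective image of $X$, and hence to every nonempty subset. If it holds, then the usual induction proves \Los's Theorem for $\fA^I/U$ whenever $A = X$.

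Formulations of the Keisler--Shelah Theorem that are interchangeable in $\ZFC$ might differ in $\ZF$. We therefore consider a strong and a weak version; the customary ones lie between them.

\bigskip
$\KS$ (Keisler--Shelah) \emph{If $\fA \equiv \fB$, then there is a \Los\ ultrafilter $U$ for $A \cup B$, over some set $I$, such that $\fA^I/U \cong \fB^I/U$.}

\bigskip
$\KS^-$ (Weak Keisler--Shelah) \emph{If $\fA \equiv \fB$ and the language is finite, then there are ultrafilters $U$ over $I$ and $U'$ over $J$ such that $\fA^I/U \cong \fB^J/U'$.}

\bigskip
$\FT$ (Frayne) \emph{If $\fA \equiv \fB$, then there are an ultrafilter $U$ over $I$ and an elementary embedding of $\fB$ into $\fA^I/U$.}

\bigskip
By Shelah~\cite{Sh}, $\AC$ implies $\KS$. Clearly $\KS$ implies $\KS^-$ and $\FT$.

\begin{prop}\label{tobpi}
Each of $\KS^-$ and $\FT$ implies $\BPI$.
\end{prop}

\begin{proof}
Let $\fB$ be a nontrivial Boolean algebra. The Completeness Theorem for countable languages is provable in $\ZF$, so there is an at most countable $\fA \equiv \fB$. There is a homomorphism of $\fA$ onto the two-element algebra $2$, and it induces a homomorphism of any $\fA^I/U$ onto $2^I/U \cong 2$. Either hypothesis embeds $\fB$ into some $\fA^I/U$.
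\end{proof}

The next axiom was introduced by Blass~\cite{B2}, who showed that it holds in all symmetric extensions of models of $\ZFC$ by set forcing.

\bigskip
$\SVC$ (Small Violations of Choice) \emph{There is a set $S$ such that every nonempty set is a surjective image of $S \times \eta$ for some ordinal $\eta$.}

\begin{thm}\label{main}
If $\ZF$ is consistent, then so is $\ZF + \KS + {}$``there is an infinite Dedekind-finite set of reals.'' In particular, $\KS$ does not imply $\ACC$.
\end{thm}

\begin{thm}\label{main2}
In $\ZF + \SVC$ the statements $\AC$, $\KS$, $\KS^-$ and $\FT$ are equivalent.
\end{thm}

Theorem~\ref{main2} is proved in Section~\ref{svc} and Theorem~\ref{main} in Section~\ref{consistency}.

\begin{cor}
If $\ZF$ is consistent, then each of $\KS$, $\KS^-$ and $\FT$ is strictly stronger than $\BPI$ and strictly weaker than $\AC$.
\end{cor}

\begin{proof}
The basic Cohen model satisfies $\BPI + \SVC + \neg\AC$ by~\cite{HLe} and~\cite{B2}. Apply Proposition~\ref{tobpi} and the two theorems.
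\end{proof}

\section{Small violations of choice}\label{svc}

In this section an \emph{ideal} over a set $Z$ is a proper ideal of $\cP(Z)$ that contains all finite subsets of $Z$. For such an ideal $\cJ$, let $\fM(Z,\cJ)$ be the structure whose universe is the disjoint union of $Z$ (the \emph{points}) and $\cJ$ (the \emph{sets}), with a predicate for the points and the relation of membership between points and sets. We write $\fM \oplus \fM'$ for the disjoint union of two structures, with a predicate for the first summand. This operation preserves elementary equivalence and commutes with ultrapowers.

The following fact is well known. We include the argument to show that it needs no choice.

\begin{prop}\label{ef}
All structures $\fM(Z,\cJ)$ are elementarily equivalent.
\end{prop}

\begin{proof}
We play the Ehrenfeucht--Fra\"{\i}ss\'{e} game on $\fM(Z,\cJ)$ and $\fM(Z',\cJ')$, counting a point as its singleton. The sets played in $m$ rounds divide $Z$ and $Z'$ into $2^m$ pairs of corresponding cells. On each side the outer cell, which is disjoint from all sets played, is infinite, and the other cells belong to the ideal. Call a position \emph{$k$-good} if any two corresponding cells either have the same finite size or both have at least $2^k$ elements. The initial position is $k$-good for all $k$, and every $k$-good position is a partial isomorphism.

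Suppose that $X \in \cJ$ is played in a $(k+1)$-good position, $k \ge 1$. For each pair of corresponding cells $K, K'$ we pick a subset of $K'$. If $K$ and $K'$ have the same finite size, or if $|K \cap X| < 2^k$, pick a subset of size $|K \cap X|$. Otherwise, if $|K \setminus X| < 2^k$, pick a subset whose complement in $K'$ has size $|K \setminus X|$. In the remaining case pick a subset of size $2^k$. The second case does not occur for the outer cell, so the union $X'$ of these subsets is in $\cJ'$. The new position is $k$-good, and $X'$ is a singleton if $X$ is. Moves on the other side are answered in the same way.
\end{proof}

For the rest of the section we assume that $S$ witnesses $\SVC$ and that $\AC$ fails. Then $S$ is not well-orderable.

\begin{prop}\label{theta}
There is a limit ordinal $\theta$ such that every function from $S \times S$ to $\theta$ is bounded.
\end{prop}

\begin{proof}
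Let $\theta$ be the least nonzero ordinal that is not a surjective image of $S^{<\om}$. It is an uncountable initial ordinal. Suppose that $f: S \times S \to \theta$ is unbounded. List all functions from $S^{<\om}$ to $\theta$ as $h_{t,\xi}$, for $t \in S$ and $\xi < \eta$. For $z \in S \times S$ and $t \in S$, let $h^{z,t}$ be $h_{t,\xi}$ for the least $\xi$ such that the range of $h_{t,\xi}$ is $f(z)$; if there is no such $\xi$, let $h^{z,t}$ be constantly $0$. Whenever $f(z) > 0$, the first case occurs for some $t$. Hence $\la z,t,u \ra \mapsto h^{z,t}(u)$ maps $S^3 \times S^{<\om}$ onto $\theta$. But $S^3 \times S^{<\om}$ is a surjective image of $S^{<\om}$, a contradiction.
\end{proof}

We fix such $\theta$ and consider three structures of the form $\fM(Z,\cJ)$:
\begin{itemize}
\item $\fM_0$ is given by the bounded subsets of $\theta$;
\item $\fM_1$ is given by the finite subsets of $S$;
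\item $\fM_2$ is given by the well-orderable subsets of $S$.
\end{itemize}

\begin{prop}\label{diag}
Let $U$ be an ultrafilter over $I$. If some set of $\fM_1^I/U$ contains the diagonal images of all $s \in S$, then some set of $\fM_2^I/U$ contains all points of $\fM_2^I/U$.
\end{prop}

\begin{proof}
By the assumption there is $d: I \to [S]^{<\om}$ such that $\{i \mid s \in d(i)\} \in U$ for every $s \in S$. List all functions from $I$ to $S$ as $g_{s,\xi}$, for $s \in S$ and $\xi < \eta$, and let
$$ w(i) = \{ g_{s,\xi}(i) \mid s \in d(i),\ \xi < \eta\}. $$
This set is a surjective image of $d(i) \times \eta$, so it is well-orderable. For all $s$ and $\xi$ we have $g_{s,\xi}(i) \in w(i)$ whenever $s \in d(i)$. Thus $[w]$ contains every point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We have to refute $\KS^-$ and $\FT$. Let $\fA = \fM_1 \oplus \fM_2$ and $\fB = \fM_0 \oplus \fM_0$. By Proposition~\ref{ef}, $\fA \equiv \fB$. Suppose that $\fA^I/U \cong \fB^J/U'$. Then
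$$ \fM_1^I/U \;\cong\; \fM_0^J/U' \;\cong\; \fM_2^I/U. $$
For $s \in S$ let $y_s$ be the point of $\fM_0^J/U'$ to which the first isomorphism sends the diagonal image of $s$. List all functions from $J$ to $\theta$ as $g_{t,\xi}$, for $t \in S$ and $\xi<\eta$. Let $g^{s,t}$ be $g_{t,\xi}$ for the least $\xi$ such that $[g_{t,\xi}] = y_s$, and constantly $0$ if there is none. By Proposition~\ref{theta}, the set
$$ b(j) = \{ g^{s,t}(j) \mid s,t \in S\} $$
is bounded in $\theta$ for each $j \in J$. The set $[b]$ contains every $y_s$, so $U$ satisfies the assumption of Proposition~\ref{diag}. Therefore $\fM_2^I/U$ has a set that contains all points. However, no set $[a]$ of $\fM_0^J/U'$ contains the point represented by $j \mapsto \min(\theta \setminus a(j))$. This contradiction refutes $\KS^-$.

Now assume $\FT$. Let $\fA'$ be the expansion of $\fA$ by constants for all points of $\fM_1$. By Proposition~\ref{tobpi} we have $\BPI$, which is equivalent to the Compactness Theorem for arbitrary languages (Jech~\cite[Chapter~2]{J}). So there is $\fB' \equiv \fA'$ in which some set of the first summand contains all the constants. Let $\fB'$ be elementarily embedded into $(\fA')^I/U$. Then $U$ satisfies the assumption of Proposition~\ref{diag}, and also $\fM_2^I/U \equiv \fM_2$. This is impossible, because no set of $\fM_2$ contains all points.
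\end{proof}

\section{Complete extensions as ultrapowers}\label{complete}

For a nonempty set $Y$, the \emph{complete structure} $Y^{\#}$ has the universe $Y$ and a predicate for every $Z \subseteq Y^n$, $n \ge 1$. In $\ZFC$ the models of $\Th(Y^{\#})$ are, up to isomorphism, the limit ultrapowers of $Y^{\#}$ (Keisler~\cite{K2}), and in general they are not ultrapowers. We are going to use a principle that erases this distinction.

\bigskip
$\RP$ (Representation Principle) \emph{Every nonempty set is a surjective image of a set $Y$ with the following property: Each model of $\Th(Y^{\#})$ is isomorphic to $(Y^{\#})^I/U$ for some \Los\ ultrafilter $U$ for $Y$.}

\begin{prop}\label{reduction}
$\BPI + \RP$ implies $\KS$.
\end{prop}

\begin{proof}
Let $\fA \equiv \fB$ be structures for a language $L$. The ultrapower of the graph of an operation is the graph of the induced operation, so we may assume that $L$ is relational. We count $=$ among its symbols. Apply $\RP$ to $A \cup B$ to get $Y$, and fix surjections $e_A : Y \to A$ and $e_B: Y \to B$. For $P \in L$ let $P_A$ and $P_B$ be the relations on $Y$ obtained by pulling back $P^{\fA}$ along $e_A$ and $P^{\fB}$ along $e_B$.

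In any model $\fY$ of $\Th(Y^{\#})$ the relations $P_A$, taken modulo $=_A$, define an $L$-structure $\fA(\fY)$; similarly we get $\fB(\fY)$. If $\fY = (Y^{\#})^I/U$ and $U$ is a \Los\ ultrafilter for $Y$, then $[g] \mapsto [e_A \circ g]$ induces an isomorphism of $\fA(\fY)$ with $\fA^I/U$. (To see that it is onto, apply the \Los\ property to $i \mapsto e_A^{-1}[\{h(i)\}]$ for a given $h: I \to A$.) The same holds for $\fB$. By the choice of $Y$, it suffices to find a model $\fY$ of $\Th(Y^{\#})$ with $\fA(\fY) \cong \fB(\fY)$.

Let $E$ be a new binary predicate. Let $T$ consist of $\Th(Y^{\#})$, the sentences $\forall x \exists y\, E(x,y)$ and $\forall y \exists x\, E(x,y)$, and for each $P \in L$ the sentence
$$ \forall \bar{x}\, \forall \bar{y}\; \Bigl( \bigwedge_k E(x_k,y_k) \to (P_A(\bar{x}) \leftrightarrow P_B(\bar{y})) \Bigr). $$
Every model of $T$ gives the desired $\fY$. By the Compactness Theorem we need only satisfy a finite $T_0 \subseteq T$.

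Let $L_0$ consist of $=$ and those $P$ whose displayed sentence is in $T_0$ (one $P$ for each such sentence). Let $\fY_0$ be a reduct of $Y^{\#}$ to a finite language that contains the predicates of $T_0$ other than $E$, as well as $P_A$ and $P_B$ for $P \in L_0$. The theory of $\fY_0$ is coded by a real $z$. In the model $L[z]$ of $\ZFC$ it has an at most countable recursively saturated model $\fY_1$. The two $L_0$-structures interpreted in $\fY_1$ are elementarily equivalent, because $\fY_1 \equiv \fY_0$ and $\fA \equiv \fB$. They form a countable recursively saturated pair, so they are isomorphic (Chang and Keisler~\cite[Section~2.4]{CK}). An isomorphism gives an interpretation of $E$ that makes $\fY_1$ a model of $T_0$.
\end{proof}

We obtain $\RP$ from graphs of the following kind. A \emph{$C$-graph} is a nonempty linearly ordered set $(I,<)$ with a function $c: [I]^2 \to C$. We let $\bar{\jmath} = \la j_1,\ldots,j_n\ra$ range over nonempty finite sequences of distinct elements of $I$. We write $i > \bar{\jmath}$ if $i > j_k$ for all $k$, and then we let $c(\bar{\jmath},i) = \la c(j_1,i),\ldots,c(j_n,i)\ra$.

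\begin{defn}
Let $\emptyset \ne Y \subseteq C$. A $C$-graph is \emph{generic for} $Y$ if
\begin{itemize}
\item[(G1)] for every $\bar{\jmath}$ of length $n$ and every $\bar{z} \in C^n$ there is $i > \bar{\jmath}$ with $c(\bar{\jmath},i) = \bar{z}$;
\item[(G2)] for every $f: I \to \cP(Y)$ there is $\bar{\jmath}$ such that $f(i) = f(i')$ whenever $i,i' > \bar{\jmath}$ and $c(\bar{\jmath},i) = c(\bar{\jmath},i')$.
\end{itemize}
\end{defn}

\begin{prop}\label{represent}
Let $(I,<,c)$ be a $C$-graph generic for $Y$, and let $\fY$ be a model of $\Th(Y^{\#})$ whose universe is a surjective image of $C$. Then there is a \Los\ ultrafilter $U$ for $Y$ over $I$ such that $\fY \cong (Y^{\#})^I/U$.
\end{prop}

\begin{proof}
We write $Z^{*}$ for the interpretation of $Z \subseteq Y^n$ in $\fY$; thus $Y^{*}$ is the universe of $\fY$. By (G1), $I$ maps onto $C$, so we can fix a surjection $\tau: I \to Y^{*}$. For $\bar{\jmath}$ of length $n$ and $Z \subseteq Y^n$ let
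$$ I(\bar{\jmath},Z) = \{ i > \bar{\jmath} \mid c(\bar{\jmath},i) \in Z \}. $$
Let $U$ consist of the subsets of $I$ that include some $I(\bar{\jmath},Z)$ with $\tau(\bar{\jmath}) \in Z^{*}$.

If $\tau(\bar{\jmath}) \in Z^{*}$, then $Z \neq \emptyset$, and $I(\bar{\jmath},Z) \ne \emptyset$ by (G1). The intersection of two such sets includes a third: list the entries of both sequences in a single sequence and intersect the corresponding cylinders. Hence $U$ is a proper filter.

Let $f: I \to \cP(Y)$ and let $\bar{\jmath}$ be as in (G2). By (G1) there is a unique function $h: Y^n \to \cP(Y)$ such that
\begin{equation}\label{factor}
f(i) = h(c(\bar{\jmath},i)) \quad\text{for all } i \in I(\bar{\jmath},Y^n),
\end{equation}
and every value of $h$ is a value of $f$. In particular, given $X \subseteq I$, we can let $f$ have the value $Y$ on $X$ and $\emptyset$ elsewhere. This yields $Z \subseteq Y^n$ with $I(\bar{\jmath},Z) \subseteq X$ and $I(\bar{\jmath},Y^n \setminus Z) \subseteq I \setminus X$. Since $\tau(\bar{\jmath})$ belongs to $Z^{*}$ or to $(Y^n \setminus Z)^{*}$, the filter $U$ is an ultrafilter.

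Fix $y_0 \in Y$. For $j \in I$ define $g_j : I \to Y$ by $g_j(i) = c(j,i)$ if $i > j$ and $c(j,i) \in Y$, and $g_j(i) = y_0$ otherwise. For all $j_1,\ldots,j_n \in I$ and $Z \subseteq Y^n$,
\begin{equation}\label{atomic}
\{ i \mid \la g_{j_1}(i),\ldots,g_{j_n}(i)\ra \in Z\} \in U \;\leftrightarrow\; \la \tau(j_1),\ldots,\tau(j_n)\ra \in Z^{*}.
\end{equation}
If the $j_k$ are distinct, this holds because the set on the left includes $I(\bar{\jmath},Z)$ and its complement includes $I(\bar{\jmath},Y^n \setminus Z)$. The general case follows by identifying variables in $Z$. As $Z$ can be the equality relation, (\ref{atomic}) shows that $\tau(j) \mapsto [g_j]$ is a well-defined embedding of $\fY$ into $(Y^{\#})^I/U$.

Finally, let $f: I \to \cP(Y) \setminus \{\emptyset\}$, take $\bar{\jmath}$ and $h$ as in (\ref{factor}), and let $Z = \{ \la \bar{z},y\ra \in Y^{n+1} \mid y \in h(\bar{z})\}$. The sentence $\forall \bar{z}\, \exists y\, Z(\bar{z},y)$ holds in $Y^{\#}$, hence in $\fY$. So there is $k \in I$ with $\la \tau(\bar{\jmath}),\tau(k)\ra \in Z^{*}$. By (\ref{factor}) and (\ref{atomic}), $g_k(i) \in f(i)$ for $U$-almost all $i$. Thus $U$ is a \Los\ ultrafilter for $Y$. The case $f(i) = \{g(i)\}$ shows that every $[g]$ is some $[g_k]$, so the embedding is onto.
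\end{proof}

\section{Frames and partition theorems}\label{frames}

From now on we work in $\ZFC$. Frames are the finite approximations to a hierarchy of generic graphs, in which the values of each graph come from the lower levels.

\begin{defn}
A \emph{frame} is a finite set of \emph{points} with the following data.
\begin{itemize}
\item Each point has a \emph{level}, which is an ordinal, and is either a \emph{vertex} or a \emph{marker}. These two pieces of information are its \emph{sort}.
\item The points of each sort are linearly ordered.
\item Each marker has a \emph{base}, which is a vertex of the same level.
\item Each unordered pair of distinct vertices $u,v$ of the same level $\alpha$ has a \emph{value} $c(u,v)$, which is a finite sequence of markers of levels less than $\alpha$. The empty sequence is allowed.
\end{itemize}
An \emph{embedding} is a one-one map that preserves all these data. A \emph{subframe} is a subset that contains the bases of its markers and the entries of the values of its pairs. In a \emph{labeled frame} each marker also has a \emph{label}, which can be any object, and embeddings have to preserve labels.
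\end{defn}

Because of the orderings, there is at most one isomorphism between two frames. Frames, labeled or not, can be \emph{amalgamated}: If $B \cap B'$ is a common subframe of $B$ and $B'$, then there is a frame on $B \cup B'$ that has both as subframes. One extends the orderings and gives the empty sequence as the value to every new pair.

We need two classical results. Let $\Lambda$ be a finite nonempty set and $d \in \{1,2\}$. A \emph{$(\Lambda,d)$-order} is a finite linear order with a function from its $d$-element subsets to $\Lambda$. Isomorphisms preserve the order and the values in $\Lambda$.

\begin{nrthm}
For every $(\Lambda,d)$-order $H$ and every $k \ge 1$ there is a $(\Lambda,d)$-order $H'$ such that, for every $k$-coloring of the subsets of $H'$, there is a copy of $H$ in $H'$ whose isomorphic subsets have the same color.
\end{nrthm}

This is a case of the Ramsey theorem for finite ordered relational structures, due to Ne\v{s}et\v{r}il and R\"{o}dl~\cite{NR} and to Abramson and Harrington~\cite{AH}. That theorem is usually stated for one isomorphism type of subsets, and the version above follows by applying it finitely many times.

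\begin{hlthm}
Let $T_1,\ldots,T_n$ be finitely branching rooted trees of height $\om$ without terminal nodes. There is $m \in \om$ with the following property. Let $Y_k$ be the set of nodes of $T_k$ of height at most $m$. For every $2$-coloring of $Y_1 \times \cdots \times Y_n$ there are nodes $y_k \in T_k$, all of the same height less than $m$, and sets $Z_k \subseteq Y_k$, such that $Z_1 \times \cdots \times Z_n$ is monochromatic and every immediate successor of $y_k$ has an element of $Z_k$ at or above it.
\end{hlthm}

This is the finite form of the theorem of~\cite{HLa}; it follows from the infinite form by K\"{o}nig's Lemma.

\begin{prop}\label{ramsey}
For every labeled frame $B$ and every $k \ge 1$ there is a labeled frame $D$ such that, for every $k$-coloring $\chi$ of the subsets of $D$, there is an embedding $f: B \to D$ with $\chi(f[A]) = \chi(f[A'])$ for all isomorphic labeled subframes $A, A'$ of $B$. The frame $D$ uses only the sorts of $B$, and at each level only the labels that $B$ uses at that level.
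\end{prop}

\begin{proof}
We order the sorts by level, with the vertices of a level before its markers, and use induction on the number of sorts in $B$. The case $B = \emptyset$ is trivial. Let $B^+$ be the set of points of the last sort and $B^- = B \setminus B^+$; note that $B^-$ is a subframe. The structure of $B$ over $B^-$ amounts to a $(\Lambda,d)$-order on $B^+$. If $B^+$ consists of vertices, then $d = 2$ and the values are sequences of markers of $B^-$. If it consists of markers, then $d = 1$ and the value of a marker is the pair formed by its label and its base.

Let $s$ be the number of subframes of $B$. Take $D^-$ for $B^-$ and $(k+1)^s$ colors by the inductive assumption. For each embedding $e: B^- \to D^-$ let $B^+_e$ be a copy of $B^+$ with its values transported by $e$. Let $H$ be the ordered sum of all $B^+_e$, where in the case $d=2$ the new pairs get the empty sequence. Take $H'$ for $H$ and $k^{2^{|D^-|}}$ colors by the Ne\v{s}et\v{r}il--R\"{o}dl Theorem; here $\Lambda$ consists of the values used in $H$, and of the empty sequence if $d = 2$. The disjoint union $D = D^- \cup H'$ is a labeled frame.

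Let $\chi$ be given. Color each $K \subseteq H'$ by the function $E \mapsto \chi(E \cup K)$, $E \subseteq D^-$. Identifying $H$ with a suitable copy in $H'$, we get
$$ \chi(E \cup K) = \chi(E \cup K') \quad\text{for all } E \subseteq D^- \text{ and isomorphic } K,K' \subseteq H. $$
For $E \subseteq D^-$ and a subframe $A$ of $B$, let $\chi_E(A) = \chi(E \cup K)$ if $K \subseteq H$ and $E \cup K$ is a subframe isomorphic to $A$; leave $\chi_E(A)$ undefined if there is no such $K$. The choice of $K$ does not matter, because an isomorphism of $E \cup K$ onto $E \cup K'$ is the identity on $E$, and hence $K$ and $K'$ are isomorphic as $(\Lambda,d)$-orders.

The coloring $E \mapsto \chi_E$ has at most $(k+1)^s$ colors. Let $e: B^- \to D^-$ be the embedding that the inductive assumption provides for it, and extend $e$ to an embedding $f: B \to D$ by mapping $B^+$ onto $B^+_e$. If $A \cong A'$ are subframes of $B$, then $A \cap B^- \cong A' \cap B^-$. So $\chi_E = \chi_{E'}$ for $E = e[A \cap B^-]$ and $E' = e[A' \cap B^-]$, and
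$$ \chi(f[A]) = \chi_E(A) = \chi_{E'}(A) = \chi(f[A']). $$
\end{proof}

\section{Consistency}\label{consistency}

We prove the following proposition.

\begin{prop}\label{mainprop}
Every countable transitive model $M$ of $\ZFC$ has a transitive extension $N$ with the same ordinals that satisfies $\ZF + \BPI + \RP$ and has an infinite Dedekind-finite subset of $2^\om$.
\end{prop}

Markers will be represented by Cohen generic sets and vertices by sets of these, as in the Jech--Sochor embedding theorem. We refer to Jech~\cite[Chapters 5 and 6]{J} for that theorem and for symmetric extensions by set forcing. Symmetric constructions that run through all the ordinals appear in Monro~\cite{Mo} and Karagila~\cite{Ka}; we verify directly what is needed about ours.

\subsection{Forcing}\label{forcing}
The definitions in this subsection are made in $M$.

We take the points of frames from the class $\mathrm{Ord} \times 2 \times \om$, where the first two coordinates give the sort. Let $\Gamma$ be the class of sort-preserving permutations of the points that move only finitely many of them. Every embedding between frames extends to an element of $\Gamma$. For a finite set $F$ of points, $\fix(F)$ consists of those $\pi \in \Gamma$ that fix $F$ pointwise.

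Regular cardinals $\kappa_\alpha$ are specified below. A \emph{condition} $p$ is a frame together with a \emph{string} $p(t) \in 2^{<\kappa_\alpha}$ for each of its markers $t$, where $\alpha$ is the level of $t$. We let $q \le p$ if the frame of $p$ is a subframe of the frame of $q$ and $p(t) \subseteq q(t)$ for all markers $t$ of $p$. The class of all conditions is $\bbP$, and $\bbP_\beta$ is the set of conditions whose points have levels less than $\beta$. We write $p \uhr F$ for the restriction of $p$ to a subframe $F$, and $p \uhr \beta$ for its restriction to the levels less than $\beta$. By amalgamation, every extension of $p \uhr \beta$ in $\bbP_\beta$ is compatible with $p$. Hence $\bbP_\beta$ is a complete subforcing of $\bbP$ and of every $\bbP_\gamma$, $\gamma \ge \beta$.

The permutations in $\Gamma$ act on conditions and on names. A finite set $F$ \emph{supports} a name $\dot{x}$ if $\pi\dot{x} = \dot{x}$ for all $\pi \in \fix(F)$. Points of level at least $\beta$ can be omitted from any support of a $\bbP_\beta$-name. Let $\HS_\beta$ be the class of $\bbP_\beta$-names that hereditarily have finite supports. By simultaneous recursion we define sets of names $W_\beta$ and the cardinals $\kappa_\beta$:
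\begin{itemize}
\item $W_0 = \emptyset$, and $W_\beta = \bigcup_{\alpha<\beta} W_\alpha$ for limit $\beta$;
\item $W_{\beta+1}$ is the set of all $\dot{x} \subseteq W_\beta \times \bbP_\beta$ that have a finite support;
\item $\kappa_\beta$ is the least infinite regular cardinal greater than $|W_\beta \times \bbP_\beta|$ and all $\kappa_\alpha$, $\alpha<\beta$.
\end{itemize}
This is legitimate because $\bbP_\beta$ depends only on $\kappa_\alpha$ for $\alpha<\beta$. Note that $\kappa_0 = \om$. The sets $W_\beta$ increase, they are invariant under $\Gamma$, and $W_\beta \subseteq \HS_\beta$. By induction on the rank of names, $W = \bigcup_\beta W_\beta$ equals $\bigcup_\beta \HS_\beta$. From now on a \emph{name} is an element of $W$.

For an atomic sentence $\phi$ we let $p \Vdash \phi$ if $p$ forces $\phi$ in $\bbP_\beta$ for all sufficiently large $\beta$. Further, $p \Vdash \neg\phi$ if no $q \le p$ forces $\phi$; $p \Vdash \phi \wedge \psi$ if $p$ forces both; and $p \Vdash \forall x\, \phi(x)$ if $p \Vdash \phi(\dot{x})$ for all $\dot{x} \in W$. For each formula this relation is definable in $M$. The usual inductions show that it persists to stronger conditions, that a condition which does not force $\phi$ has an extension forcing $\neg\phi$, and that $p \Vdash \phi(\dot{x}_1,\ldots,\dot{x}_n)$ implies $\pi p \Vdash \phi(\pi\dot{x}_1,\ldots,\pi\dot{x}_n)$.

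\begin{prop}\label{homog}
Let $F$ be a subframe of the frame of $p$.
\begin{enumerate}
\item For every $q \le p \uhr F$ there is $\pi \in \fix(F)$ such that $\pi p$ and $q$ are compatible and have only the points of $F$ in common.
\item If $p \Vdash \phi$ and $F$ supports all names in $\phi$, then $p \uhr F \Vdash \phi$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\pi$ move the points of $p$ outside $F$ away from the points of $q$. Amalgamate the two frames, and use the strings of $q$ on $F$.

(2) Otherwise some $q \le p \uhr F$ forces $\neg\phi$. With $\pi$ as in (1), $\pi p$ forces $\phi$ and is compatible with $q$.
\end{proof}

\subsection{The symmetric extension}\label{extension}
Let $G \subseteq \bbP$ be a filter that meets all dense classes definable over $M$ with parameters. Each $G \cap \bbP_\beta$ is $\bbP_\beta$-generic over $M$, so $N_\beta = \{\dot{x}^G \mid \dot{x} \in \HS_\beta\}$ is an ordinary symmetric extension of $M$ and a transitive model of $\ZF$. We let
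$$ N = \bigcup_{\beta \in M} N_\beta = \{\dot{x}^G \mid \dot{x} \in W\}. $$
A sentence holds in $N$ if and only if some $p \in G$ forces it. For atomic sentences this is the Forcing Theorem for the sets $\bbP_\beta$, and the inductive steps use only dense classes definable over $M$. By Proposition~\ref{homog}(2), \emph{a true sentence whose names are in $\HS_\beta$ is forced by a condition in $G \cap \bbP_\beta$.}

Let $\bbF$ be the union of the frames of the conditions in $G$. It is an infinite frame that contains all points. For a marker $t$ of level $\alpha$, let $x_t \in 2^{\kappa_\alpha}$ be the union of the strings $p(t)$, $p \in G$. For a vertex $v$, let
$$ a_v = \{ x_t \mid v \text{ is the base of } t \text{ in } \bbF\}. $$
By genericity the $x_t$ are distinct, and the $a_v$ are nonempty and hence distinct. Their canonical names satisfy $\pi\dot{x}_t = \dot{x}_{\pi t}$ and $\pi\dot{a}_v = \dot{a}_{\pi v}$. A condition $p$ is in $G$ if and only if its frame is a subframe of $\bbF$ and $p(t) \subseteq x_t$ for all its markers $t$. Proposition~\ref{homog}(1) and genericity give
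\begin{equation}\label{copy}
\text{if } p \uhr F \in G, \text{ then } \pi p \in G \text{ for some } \pi \in \fix(F).
\end{equation}

Let $V_\beta^N$ be the set of elements of $N$ of rank less than $\beta$.

\begin{prop}\label{ranks}
For every ordinal $\beta \in M$:
\begin{enumerate}
\item $V_\beta^N = \{\dot{y}^G \mid \dot{y} \in W_\beta\}$; in particular, $V_\beta^N \in N_\beta$.
\item If $x \subseteq V_\beta^N$ has a name supported by a finite subframe $F$ of $\bbF$, then it has a name in $W_{\beta+1}$ supported by $F$.
\end{enumerate}
\end{prop}

\begin{proof}
The inclusion $\supseteq$ in (1) is clear. Every finite set of points lies in a finite subframe of $\bbF$, so (2) for $\beta$ implies (1) for $\beta+1$. The case $\beta = 0$ and the limit step of (1) are trivial. It remains to derive (2) from (1).

Let $x = \dot{x}^G$, where $F$ supports $\dot{x}$, and let $p_0 \in G$ have the frame $F$. Let $H$ be the set of points of $F$ of level at least $\beta$. In $M$, let $\bbQ$ be the poset of all assignments of strings to the markers of $H$. Decreasing sequences in $\bbQ$ of length less than $\kappa_\beta$ have lower bounds. For $r \in \bbP_\beta$ with $r \le p_0 \uhr \beta$ and for $q \in \bbQ$, let $r * q$ be the condition that extends $r$ by the points of $H$, with their structure taken from $F$ and their strings from $q$.

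Call $q$ \emph{settled} if for all such $r$ and all $\dot{y} \in W_\beta$,
$$ \exists q' \le q\; (r * q' \Vdash \dot{y} \in \dot{x}) \;\to\; r * q \Vdash \dot{y} \in \dot{x}. $$
Each pair $\la \dot{y},r\ra$ imposes a dense open requirement on $q$, and there are fewer than $\kappa_\beta$ pairs. So the settled elements are dense in $\bbQ$, and there is $p \le p_0$ in $G$ whose strings on $H$ form a settled $q$. Let
$$ \dot{z} = \{ \la \dot{y},r\ra \in W_\beta \times \bbP_\beta \mid r \le p_0 \uhr \beta \,\wedge\, r * q \Vdash \dot{y} \in \dot{x}\}. $$
For $\pi \in \fix(F)$ we have $\pi(r * q) = (\pi r) * q$, so $F$ supports $\dot{z}$ and $\dot{z} \in W_{\beta+1}$.

If $r \in G$, then $r * q \in G$; hence $\dot{z}^G \subseteq x$. Conversely, by (1) any element of $x$ is $\dot{y}^G$ for some $\dot{y} \in W_\beta$. Take $p' \le p$ in $G$ such that $p' \Vdash \dot{y} \in \dot{x}$ and the frame of $r = p' \uhr \beta$ supports $\dot{y}$. The points of $r$ and of $H$ form a subframe that supports $\dot{x}$ and $\dot{y}$. The restriction of $p'$ to it is $r * q'$ for some $q' \le q$, and it forces $\dot{y} \in \dot{x}$ by Proposition~\ref{homog}(2). As $q$ is settled, $\la \dot{y},r\ra \in \dot{z}$.
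\end{proof}

\begin{prop}\label{zf}
$\ZF$ holds in $N$.
\end{prop}

\begin{proof}
Extensionality, Foundation, Pairing, Union and Infinity hold because $N$ is an increasing union of transitive models of $\ZF$. If $x \in V_\beta^N$, then all subsets of $x$ in $N$ belong to $N_\beta$ by Proposition~\ref{ranks}; this gives Power Set.

Let $\dot{x}$ and the parameters of a formula $\phi$ be in $\HS_\beta$. Separation is witnessed by
$$ \{ \la \dot{y},p\ra \in \dom\dot{x} \times \bbP_\beta \mid p \Vdash \dot{y} \in \dot{x} \wedge \phi(\dot{y})\}. $$
This name is supported by any common support of $\dot{x}$ and the parameters.

For Collection, assume that $\forall y \in \dot{x}^G\, \exists z\, \phi(y,z)$ holds in $N$. To each $\la \dot{y},p\ra \in \dom\dot{x} \times \bbP_\beta$ assign the least $\gamma$, if any, such that
$$ p \Vdash \exists z\, (\rank z < \check{\gamma} \,\wedge\, \phi(\dot{y},z)). $$
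By Replacement in $M$ these ordinals have a bound $\delta \in M$. The displayed sentence has its names in $\HS_\beta$, so whenever it is true it is forced by an element of $G \cap \bbP_\beta$. Hence $V_\delta^N$ contains a witness for every $y \in \dot{x}^G$.
\end{proof}

\subsection{The Prime Ideal Theorem in $N$}\label{bpi}
We follow the plan of Halpern~\cite{Ha} and Halpern and L\'{e}vy~\cite{HLe}, which is to show that a maximal symmetric filter is an ultrafilter. For the role of Ramsey properties in such arguments see Blass~\cite{B3}, and for the transfer of $\BPI$ from permutation models to $\ZF$ see Pincus~\cite{P}. Here Proposition~\ref{ramsey} takes care of the frames and the Halpern--L\"{a}uchli Theorem takes care of the strings.

\begin{prop}\label{bpiN}
$\BPI$ holds in $N$.
\end{prop}

\begin{proof}
Let $\bbB = \dot{\bbB}^G$ be a nontrivial Boolean algebra whose universe is included in $V_\beta^N$. Let $F$ be a finite subframe of $\bbF$ that supports $\dot{\bbB}$. An \emph{$F$-embedding} is an embedding that is the identity on $F$.

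\medskip
\emph{Step 1: A maximal symmetric filter.}
In $M$, list the names in $W_{\beta+1}$ supported by $F$ as $\la \dot{X}_\xi \mid \xi<\eta\ra$. The sequence $\la X_\xi \mid \xi<\eta\ra$ of their values has a name supported by $F$. In $N$ we build an increasing sequence of proper filters, starting from $\{1\}$ and taking unions at limits. At stage $\xi$ we adjoin all elements of $X_\xi$, provided that $X_\xi \subseteq \bbB$ and the resulting filter is proper. Let $\Phi$ be the final filter. It is defined from $\bbB$ and the sequence, so by the proof of Separation it has a name $\dot{\Phi}$ supported by $F$. By Proposition~\ref{ranks}(2):

\medskip
$(\dagger)$ \emph{If $X \subseteq \bbB$ has a name supported by $F$ and $X \not\subseteq \Phi$, then the complement of some finite meet of elements of $X$ belongs to $\Phi$.}

\medskip
We claim that $\Phi$ is an ultrafilter. Suppose not. Then there are names $\dot{b}^0,\dot{b}^1$ and $p \in G$ such that
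$$ p \Vdash \text{``$\dot{b}^0$ and $\dot{b}^1$ are complementary elements of $\dot{\bbB}$ and neither is in $\dot{\Phi}$.''} $$
We may assume that the frame $A$ of $p$ includes $F$, supports both names, and has a marker outside $F$. Let $t_1,\ldots,t_n$ be the markers of $A \setminus F$. Lengthening the strings within $G$, we may also assume that $p(t_k)$ and $p(t_l)$ are incomparable whenever $t_k$ and $t_l$ are distinct and of the same level. The rest of the argument takes place outside $N$, where $\AC$ is available.

\medskip
\emph{Step 2: Finite joins.}
For an $F$-embedding $e: A \to \bbF$ and $\ep \in \{0,1\}$ let $b^\ep_e = (\pi\dot{b}^\ep)^G$, where $\pi \in \Gamma$ extends $e$. The name $\pi\dot{b}^\ep$ depends only on $e$, because $A$ supports $\dot{b}^\ep$.

A \emph{refinement} is a tuple $r = \la r_1,\ldots,r_n\ra \in M$, where $r_k \supseteq p(t_k)$ is a string for the level of $t_k$. Let $p^r$ be $p$ with each $p(t_k)$ replaced by $r_k$. Let $E(r)$ be the set of $F$-embeddings $e: A \to \bbF$ such that $r_k \subseteq x_{e(t_k)}$ for all $k$. These are exactly the restrictions to $A$ of those $\pi \in \fix(F)$ for which $\pi p^r \in G$. By (\ref{copy}), $E(r) \ne \emptyset$. For $e \in E(r)$ the elements $b^0_e$ and $b^1_e$ are complementary and lie outside $\Phi$, since $\pi p \in G$ and $\pi$ fixes $\dot{\bbB}$ and $\dot{\Phi}$.

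The set $\{b^\ep_e \mid e \in E(r)\}$ has the name $\{\la \pi\dot{b}^\ep,\pi p^r\ra \mid \pi \in \fix(F)\}$, which is supported by $F$. Applying $(\dagger)$ twice, we find a finite nonempty $E_r \subseteq E(r)$ such that
$$ \bigvee_{e \in E_r} b^0_e \in \Phi \quad\text{and}\quad \bigvee_{e \in E_r} b^1_e \in \Phi. $$
Fix $q_r \in G$ that forces this. We arrange that its frame $B_r$ includes the ranges of all $e \in E_r$, and that $r_k \subseteq q_r(e(t_k))$ for all such $e$ and all $k$. Then:

\medskip
$(\ddagger)$ \emph{If $h: B_r \to \bbF$ is an $F$-embedding and $q_r(t) \subseteq x_{h(t)}$ for all markers $t \in B_r \setminus F$, then $\bigvee_{e \in E_r} b^\ep_{h \circ e} \in \Phi$ for $\ep = 0,1$.}

\medskip
Indeed, if $\sigma \in \Gamma$ extends $h$, then $\sigma q_r \in G$, and $\sigma q_r$ forces the conclusion.

We say that a marker of $B_r$ \emph{has role} $k$ if it is $e(t_k)$ for some $e \in E_r$. Markers of $F$ have no role. No marker has two roles, by the incomparability of the strings $p(t_k)$.

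\medskip
\emph{Step 3: Trees and labels.}
We build disjoint trees $T_1,\ldots,T_n$ by recursion on the height. Each node of $T_k$ carries a string for the level of $t_k$, and the root carries $p(t_k)$. Let $\bar{y} \in T_1 \times \cdots \times T_n$ be a tuple of nodes of the last height constructed, and let $r$ be the refinement formed by their strings. For each $k$ and each marker $t$ of role $k$ in $B_r$, we give $y_k$ a new immediate successor $y(\bar{y},t)$, which carries $q_r(t)$. This is done for every such $\bar{y}$. The trees are finitely branching, they have no terminal nodes, and the strings grow under inclusion along branches. Let $m$ and $Y_1,\ldots,Y_n$ be given by the Halpern--L\"{a}uchli Theorem.

As labels we use nodes and strings. The \emph{string of a label} is the string carried by the node, or the label itself. The markers of $F$ are always labeled by the empty string. For $\bar{z} \in Y_1 \times \cdots \times Y_n$ let $A_{\bar{z}}$ be $A$ with each $t_k$ labeled by $z_k$.

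Let $\bar{y}$ be a tuple of nodes of the same height less than $m$, with the associated refinement $r$. A \emph{$\bar{y}$-labeling} of $B_r$ assigns to each marker $t$ of role $k$ some node of $Y_k$ at or above $y(\bar{y},t)$, and to each marker $t \notin F$ without a role the string $q_r(t)$. In both cases the string of the label extends $q_r(t)$. Only finitely many labeled frames arise in this way, as $\bar{y}$ and the labeling vary. We amalgamate copies of all of them over $F$ into a single labeled frame $B$. Let $D$ be given for $B$ and two colors by Proposition~\ref{ramsey}.

\medskip
\emph{Step 4: A homogeneous copy of $B$.}
Let $g: F \to D$ be an embedding of labeled frames. Rename the points of $D$ so that $g$ becomes the identity, and replace the labels by their strings. The result is a finite object built from elements of $M$, so it is a condition, and its restriction to $F$ is in $G$. By (\ref{copy}) there is an embedding $h_g : D \to \bbF$ of unlabeled frames such that $h_g \circ g$ is the identity on $F$ and, for every marker $t$ of $D$, the string of its label is included in $x_{h_g(t)}$. We fix one such $h_g$ for each $g$.

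Let $\Psi \supseteq \Phi$ be an ultrafilter of $\bbB$; it need not belong to $N$. We color the subsets of $D$. Suppose that a subset is the range of an embedding $e: A_{\bar{z}} \to D$ of labeled frames, for some $\bar{z}$. Then $e$ and $\bar{z}$ are unique. The map $e' = h_{e \uhr F} \circ e$ belongs to $E(\la p(t_1),\ldots,p(t_n)\ra)$, so $b^\ep_{e'} \in \Psi$ for exactly one $\ep$. This $\ep$ is the color of the subset. All other subsets get the color $0$.

Let $f: B \to D$ be as in Proposition~\ref{ramsey}, and let $h = h_{f \uhr F} \circ f$. This is an $F$-embedding of $B$ into $\bbF$. Any two $F$-embeddings of $A_{\bar{z}}$ into $B$ have isomorphic ranges, and their compositions with $f$ agree with $f$ on $F$. Hence for every $\bar{z} \in Y_1 \times \cdots \times Y_n$ there is $\ep(\bar{z}) \in \{0,1\}$ such that
\begin{equation}\label{mono}
b^{\ep(\bar{z})}_{h \circ e} \in \Psi \quad\text{for all $F$-embeddings } e : A_{\bar{z}} \to B \text{ of labeled frames}.
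\end{equation}

\medskip
\emph{Step 5: The contradiction.}
Apply the Halpern--L\"{a}uchli Theorem to the coloring $\bar{z} \mapsto \ep(\bar{z})$. We get $\bar{y}$ and $Z_1,\ldots,Z_n$ such that the coloring has a constant value $\ep$ on $Z_1 \times \cdots \times Z_n$. Let $r$ be the refinement associated with $\bar{y}$. There is a $\bar{y}$-labeling of $B_r$ in which all markers of role $k$ have labels in $Z_k$. Let $\iota$ be an $F$-embedding of this labeled frame into $B$.

For each $e \in E_r$ the map $\iota \circ e$ is an $F$-embedding of $A_{\bar{z}}$ into $B$ for some $\bar{z} \in Z_1 \times \cdots \times Z_n$. So $\bigwedge_{e \in E_r} b^\ep_{h \circ \iota \circ e} \in \Psi$ by (\ref{mono}). On the other hand, $h \circ \iota$ satisfies the assumption of $(\ddagger)$, because the string of the label of each marker $t \in B_r \setminus F$ extends $q_r(t)$. So the complementary element $\bigvee_{e \in E_r} b^{1-\ep}_{h \circ \iota \circ e}$ belongs to $\Phi \subseteq \Psi$, a contradiction.
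\end{proof}

\subsection{The Representation Principle in $N$}\label{rp}
Let $C_\beta$ be the set of all finite sequences $x_{\bar{t}} = \la x_{t_1},\ldots,x_{t_m}\ra$, where the markers $t_k$ have levels less than $\beta$. Let $I_\beta = \{a_v \mid v \text{ is a vertex of level } \beta\}$. We make $I_\beta$ into a $C_\beta$-graph by letting $a_u < a_v$ if $u < v$ in $\bbF$, and $c_\beta(a_u,a_v) = x_{\bar{t}}$ if $c(u,v) = \bar{t}$ in $\bbF$. The canonical names of these objects have empty support, so all of them are in $N$.

\begin{prop}\label{onto}
In $N$, every nonempty set is a surjective image of $C_\delta$ for all sufficiently large $\delta$.
\end{prop}

\begin{proof}
It suffices to map a subset of $C_\delta$ onto a given $V_\beta^N$. In $M$, list as $\la \dot{y}_\xi,p_\xi,\bar{t}_\xi\ra$, $\xi<\eta$, all triples $\la \dot{y},p,\bar{t}\,\ra$ such that $\dot{y} \in W_\beta$, $p \in \bbP_\beta$, the frame of $p$ supports $\dot{y}$, every vertex of $p$ is the base of a marker of $p$, and $\bar{t}$ enumerates the markers of $p$. The set
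$$ R = \{ \la \xi,\, x_{\pi\bar{t}_\xi},\, (\pi\dot{y}_\xi)^G \ra \mid \xi<\eta,\ \pi \in \Gamma,\ \pi p_\xi \in G\} $$
has a name with empty support.

Suppose that $\pi p_\xi, \sigma p_\xi \in G$ and $x_{\pi\bar{t}_\xi} = x_{\sigma\bar{t}_\xi}$. Then $\pi$ and $\sigma$ agree on the markers of $p_\xi$. Both embed the frame of $p_\xi$ into $\bbF$, so they also agree on the bases of these markers, that is, on all vertices of $p_\xi$. Hence $\pi\dot{y}_\xi = \sigma\dot{y}_\xi$. Thus $R$ is the graph of a partial function on $\eta \times C_\beta$. By genericity, every $\dot{y} \in W_\beta$ occurs in a triple with $p \in G$, so the range of this function is $V_\beta^N$.

Take $\alpha \ge \beta$ with $\kappa_\alpha \ge \eta$. By genericity, the function that sends $x_t$ to the position of its first $1$ maps the $x_t$ of level $\alpha$ onto $\kappa_\alpha$. For $\delta > \alpha$, the sequences in $C_\delta$ that consist of such an $x_t$ followed by an element of $C_\beta$ therefore map onto $\kappa_\alpha \times C_\beta$.
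\end{proof}

\begin{prop}\label{generic}
Let $Y \in V_\beta^N$ be a nonempty subset of $C_\beta$. In $N$, the graph $(I_\beta,<,c_\beta)$ is generic for $Y$.
\end{prop}

\begin{proof}
Let distinct vertices $u_1,\ldots,u_n$ of level $\beta$ and sequences $\bar{t}_1,\ldots,\bar{t}_n$ of markers of lower levels be given. Any condition that contains all these points can be extended by a new greatest vertex $v$ of level $\beta$ with $c(u_k,v) = \bar{t}_k$. By genericity this proves (G1).

For (G2) let $f = \dot{f}^G$ map $I_\beta$ to $\cP(Y)$. Let $F$ be a finite subframe of $\bbF$ that supports $\dot{f}$ and has vertices of level $\beta$, and let $u_1,\ldots,u_n$ be all of these vertices. We show that $\bar{\jmath} = \la a_{u_1},\ldots,a_{u_n}\ra$ works. Let $v \ne v'$ be vertices of level $\beta$ above all $u_k$ such that $c(u_k,v) = c(u_k,v')$ for all $k$.

The set $f(a_v)$ has rank less than $\beta$, so it has a name $\dot{y} \in W_\beta$. Take $p \in G$ that forces $\la \dot{a}_v,\dot{y}\ra \in \dot{f}$, such that its frame includes $F \cup \{v\}$ and the frame of $p \uhr \beta$ supports $\dot{y}$. Let $H$ consist of $F$, $v$ and the points of $p \uhr \beta$. This is a subframe, because the values $c(u_k,v)$ involve only levels less than $\beta$. It supports $\dot{f}$, $\dot{a}_v$ and $\dot{y}$. By Proposition~\ref{homog}(2), $p \uhr H \Vdash \la \dot{a}_v,\dot{y}\ra \in \dot{f}$.

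Let $\pi$ be the transposition of $v$ and $v'$. It fixes $H \setminus \{v\}$ pointwise, hence it fixes $\dot{f}$ and $\dot{y}$. No marker of $H$ has the base $v$, since the markers of level $\beta$ in $H$ belong to the subframe $F$. The vertices $v$ and $v'$ have the same order relations and values with $u_1,\ldots,u_n$. It follows that $\pi(p \uhr H) \in G$. This condition forces $\la \dot{a}_{v'},\dot{y}\ra \in \dot{f}$, so $f(a_{v'}) = f(a_v)$.
\end{proof}

\begin{prop}\label{rpN}
$\RP$ holds in $N$.
\end{prop}

\begin{proof}
By Proposition~\ref{onto}, a given nonempty set of $N$ is a surjective image of some $Y = C_\alpha$. Let $\fY \in N$ be a model of $\Th(Y^{\#})$, where $Y^{\#}$ is formed in $N$. Choose $\beta \ge \alpha$ so large that $Y \in V_\beta^N$ and $C_\beta$ maps onto the universe of $\fY$ in $N$. Then $Y \subseteq C_\beta$. By Proposition~\ref{generic}, we can apply Proposition~\ref{represent} in $N$ to the graph on $I_\beta$.
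\end{proof}

\subsection{Consistency of $\KS$ with the failure of $\ACC$}

\begin{proof}[Proof of Proposition~\ref{mainprop}]
In view of Propositions~\ref{zf}, \ref{bpiN} and~\ref{rpN}, it remains to check that the infinite set $X = \{x_t \mid t \text{ is a marker of level } 0\} \subseteq 2^\om$ is Dedekind-finite in $N$. Let $f = \dot{f}^G : \om \to X$, and let $F$ be a finite subframe of $\bbF$ that supports $\dot{f}$. Suppose that $f(n) = x_t$ and $t \notin F$. Take $p \in G$ whose frame includes $F \cup \{t\}$ and which forces that $\dot{f}$ is a function with $\dot{f}(\check{n}) = \dot{x}_t$. Proposition~\ref{homog}(1), with $q = p$, gives $\pi \in \fix(F)$ such that $\pi t \ne t$ and $\pi p$ is compatible with $p$. A common extension forces $\dot{x}_t = \dot{x}_{\pi t}$. This is absurd, because it can be extended so that the strings at $t$ and $\pi t$ are incomparable. Hence $f$ has finite range.
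\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduction}, $N$ satisfies $\KS$. As usual, the verification of any finite part of the theory in Theorem~\ref{main} requires only finitely many axioms of $\ZFC$ to hold in $M$, and $\ZFC$ proves that these axioms have a countable transitive model. So the theory is consistent if $\ZFC$ is, and hence if $\ZF$ is.
\end{proof}

\textbf{Final Remark.}
There is no conflict with Howard's theorem. An ultrafilter over $I_\beta$ obtained above satisfies \Los's Theorem for the structures it was designed for, but not for all structures. Its index set is itself a family of nonempty sets, and the argument just given shows that no infinite subfamily of $I_\beta$ has a choice function in $N$. The construction thus relies on the failure of $\ACC$. We do not know whether $\KS$ together with $\ACC$, or with the Axiom of Dependent Choice, implies $\AC$.

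\end{document}
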